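\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}
\setlength{\parskip}{3mm}

\title{On asymptotic regularity in hereditarily just infinite profinite groups that are not virtually pro-$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reid described the hereditarily just infinite profinite groups $G$ that are not virtually pro-$p$ by inverse systems with distinguished chief factors $P_n$, on which $G$ acts more and more faithfully. We prove that these actions must be asymptotically regular: for every closed subgroup $F$, the ratio $\log|C_{P_n}(F)|/\log|P_n|$ tends to $1/|F|$. As a result, the condition on central products in Reid's characterisation can be replaced by a numerical inequality. We also show that a profinite group that is not virtually pro-$p$ is hereditarily just infinite if and only if its fixed point ratios tend to zero, and if and only if its character ratios do. For each prime $p$ we construct a hereditarily just infinite pro-$p$ group with neither property.
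\end{abstract}

\begin{defn}
Unless stated otherwise, groups are profinite, subgroups are closed, and homomorphisms and actions are continuous. Actions are on the right, and modules are finite-dimensional with open kernel. An infinite group is \emph{just infinite} if its non-trivial normal subgroups are open, and \emph{hereditarily just infinite} if all its open subgroups are just infinite. The phrase `not virtually pro-$p$' refers to all primes $p$.

Normal subgroups $A>B$ of a group form a \emph{critical pair} if every normal subgroup properly contained in $A$ lies in $B$. Consider finite groups $(G_n)_{n\ge0}$ with surjections $\rho_n:G_{n+1}\to G_n$ and subgroups $A_n\unlhd G_n$, and put $P_n=\rho_n(A_{n+1})$ and $B_{n+1}=\ker\rho_n$. Call this a \emph{critical system} if, for all $n\ge1$, the pair $(A_n,B_n)$ is critical in $G_n$ and $P_nC_{G_n}(P_n)\le B_n$. Each $P_n$ is then a chief factor of the inverse limit.
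\end{defn}

The first hereditarily just infinite groups that are not virtually pro-$p$ were found by Wilson (\cite{Wil}), using a sufficient condition on an inverse system. Reid then obtained conditions that account for all such groups.

\begin{thm}[Reid \cite{ReiA} Theorems 5 and 9]\label{reid}
A group is just infinite and not virtually pro-$p$ if and only if it is the limit of a critical system. Such a group is hereditarily just infinite if and only if the system can be chosen so that, for infinitely many $n$, no normal subgroup of $G_n$ containing $A_n$ is generated by a conjugacy class of pairwise commuting non-normal subgroups of $G_n$.
\end{thm}

The later paper \cite{ReiB} extends this kind of description to virtually pro-$p$ groups, and keeps the condition on central products in its general criterion (Theorem 5.2 there). It also shows that a just infinite group is hereditarily just infinite if it permutes the simple factors of infinitely many non-abelian chief factors regularly, or more generally subprimitively (Proposition 1.3 there). Nearly regular actions occur by design in the prosoluble examples of Kionke and Schesler (\cite{KS}), which are built from modules $V$ satisfying $\dim C_V(F)\le \dim V/((1-\eps)|F|)$.

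We show that asymptotic regularity is forced in every hereditarily just infinite group that is not virtually pro-$p$. Theorem \ref{reid} says of a subgroup $F\not\le B_n$ that $C_{P_n}(F)\neq P_n$. We obtain $|C_{P_n}(F)|\le|P_n|^{1/m+\eps}$, where $m=|FB_n:B_n|$, and the exponent $1/m$ is optimal (Theorem \ref{thmb}). A weak form of this bound already implies the hereditary property (Theorem \ref{thma}), so we get a new characterisation. Behind the bound is a result on all transitive actions and all irreducible modules, in any characteristic (Theorem \ref{thmc}), and that result fails for pro-$p$ groups (Theorem \ref{thmd}). The classification of finite simple groups is used only through the solubility of their outer automorphism groups.

Note that a just infinite group with a non-trivial pronilpotent normal subgroup is virtually pro-$p$, since a non-trivial Sylow subgroup of that subgroup is normal, and hence open. This will be used freely.

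\begin{thm}\label{thma}
Let $G$ be the limit of a critical system. Suppose that for each $g\in G$ with $g^2\ne1$, there are infinitely many $n$ such that $|C_{P_n}(g)|^2<|P_n|$. This is the case, for instance, under the following condition:

$(\dagger)$ For infinitely many $n$, we have $|C_{P_n}(g)|^2<|P_n|$ for all $g\in G_n$ with $g^2\notin B_n$.

Then $G$ is hereditarily just infinite and not virtually pro-$p$.
\end{thm}

\begin{proof}
We first recall the argument of \cite{ReiA}. Let $1\ne T\unlhd G$, with image $T_n$ in $G_n$. For large $n$ we have $T_n\not\le B_n$, so $T_{n+1}$ does not centralise $A_{n+1}/B_{n+1}$. By criticality $A_{n+1}=[A_{n+1},T_{n+1}]\le T_{n+1}$. Hence $T$ is open and not pronilpotent. Thus $G$ is just infinite and not virtually pro-$p$.

Suppose some open subgroup has a non-trivial normal subgroup $L$ of infinite index, and let $K$ be the core of that open subgroup. Since $Z(K)=1$ we have $C_G(K)=1$, so $L\cap K\ge[L,K]>1$. Let $U_1$ be a non-trivial intersection of as many as possible of the finitely many conjugates of $L\cap K$. Its distinct conjugates $U_1,\dots,U_k$ are normal in $K$ and intersect pairwise trivially, so they commute. They have infinite index, so $k\ge2$. Their product $D$ is open, normal and non-abelian, so there is $g\in U_1$ with $g^2\neq 1$.

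For large $n$, the image of $D$ in $G_n$ contains $P_n$ and does not centralise it. Then the groups $V_i=[P_n,U_i]$ are normal in $P_n$, have equal orders, and have product $P_n$. As $V_i$ lies in the image of $U_i$, the element $g$ centralises $V=V_2\cdots V_k$. So $|P_n|\le|V_1||V|\le|C_{P_n}(g)|^2$ for all large $n$, a contradiction.
\end{proof}

The main result is a converse with a much stronger conclusion.

\begin{thm}\label{thmb}
Let $G$ be hereditarily just infinite and not virtually pro-$p$.
\begin{enumerate}[(i)]
\item Let $(P_n)$ be chief factors of $G$ with pairwise distinct centralisers, for example those of any critical system for $G$. Then for every $F\le G$,
\[ \lim_{n\to\infty}\frac{\log|C_{P_n}(F)|}{\log|P_n|}=\frac1{|F|}, \]
where the right-hand side is $0$ if $F$ is infinite.
\item For each $n\ge0$, let $\eps_n>0$ and let $\mc P_n$ be a set of chief factors of $G$ having infinitely many different centralisers. Then $G$ is the limit of a critical system in which $(A_n,B_n)$ is the image of a critical pair of $G$, the group $P_n$ is $G$-isomorphic to a member of $\mc P_n$, and
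\[ |C_{P_n}(F)|\le|P_n|^{1/|FB_n:B_n|+\eps_n}\qquad\text{for all $n\ge1$ and all $F\le G_n$.} \]
\end{enumerate}
In particular, a group is hereditarily just infinite and not virtually pro-$p$ if and only if it is the limit of a critical system satisfying $(\dagger)$.
\end{thm}

By (i), the hypothesis of Theorem \ref{thma} decides the hereditary property on every critical system, and not just on a well-chosen one. If all the sets $\mc P_n$ are equal, the assumption on them in (ii) is clearly necessary. The assumption on Schur multipliers used in \cite{ReiA} to prescribe the factors $P_n$ implies it (\cite{ReiA} Lemma 14).

\begin{defn}
If $g$ acts on a finite set $\Omega$, the \emph{fixed point ratio} $\fpr(g,\Omega)$ is the proportion of points fixed by $g$. We write $G/H$ for the space of right cosets of $H$, and $\rk$ for the rank of a linear map.
\end{defn}

\begin{thm}\label{thmc}
Let $G$ be hereditarily just infinite and not virtually pro-$p$, let $N$ be an open normal subgroup and let $\eps>0$. There is an open normal subgroup $N^*$ with the following properties. Let $\Omega$ be a finite transitive $G$-set and $V$ an irreducible $G$-module over an algebraically closed field $k$, and suppose $N^*$ acts non-trivially on each.
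\begin{enumerate}[(a)]\itemsep0pt
\item For all $g\in G\setminus N$ we have $\fpr(g,\Omega)\le\eps$.
\item For all $F\le G$ we have $\dim C_V(F)\le(1/|FN:N|+\eps)\dim V$. If $F\cap N=1$, then $V$ has a free $kF$-submodule of dimension at least $(1-\eps)\dim V$.
\item If $k=\bC$ and $\chi$ is the character of $V$, then $|\chi(g)|\le\eps\chi(1)$ for all $g\in G\setminus N$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The following are equivalent for a group $G$ that is not virtually pro-$p$:
\begin{enumerate}[(i)]\itemsep0pt
\item $G$ is hereditarily just infinite;
\item for all $g\ne1$ and $\eps>0$, only finitely many irreducible characters $\chi$ have $|\chi(g)|>\eps\chi(1)$;
\item for all $g\ne1$, we have $\fpr(g,G/H)\to0$ as the index of the open subgroup $H$ tends to infinity.
\end{enumerate}
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i) hold for every infinite group.
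\end{cor}

\begin{proof}
Theorem \ref{thmc}(c) shows that (i) implies (ii). A character $\chi$ occurs at most $\chi(1)$ times in a transitive permutation character. Thus $\fpr(g,G/H)\le\eps+|G:H|^{-1}\sum\chi(1)^2$, summing over the exceptional characters in (ii), and so (ii) implies (iii). Finally, suppose $K$ is open and $1\neq g\in L\unlhd K$, with $L$ of infinite index. Then $\fpr(g,G/LU)\ge1/|G:K|$ for all open normal subgroups $U$ of $G$ inside $K$, so (iii) fails.
\end{proof}

It is natural to ask whether (i) implies (iii) for all groups. The answer is no.

\begin{thm}\label{thmd}
For every prime $p$ and $\eps>0$, there are a hereditarily just infinite pro-$p$ group $G$, an element $g\ne1$ and open subgroups $H_0>H_1>\cdots$ such that $\fpr(g,G/H_n)\ge1-\eps$ for all $n$.
\end{thm}

We prove Theorems \ref{thmc}, \ref{thmb} and \ref{thmd} in that order. As in \cite{ReiA}, the starting point is obliquity.

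\begin{thm}[\cite{Rei} Theorem A; see also \cite{BGJMS} Theorem 36]\label{genob}
An open subgroup of a just infinite group contains all normal subgroups of that group, with finitely many exceptions.
\end{thm}

Write $L_n\to1$ if every open subgroup contains $L_n$ for all large $n$. By Theorem \ref{genob}, a just infinite group has finitely many open subgroups of each index, and a sequence of open normal subgroups either tends to $1$ or has a constant subsequence.

In Lemmas \ref{small}--\ref{free}, $G$ is hereditarily just infinite and not virtually pro-$p$, the subgroup $N$ is open and normal, and $(g_n)$ is an arbitrary sequence in $G\setminus N$. The lemmas apply equally to open subgroups of $G$. The first aim is to show that $g_n$ cannot act with bounded support or bounded rank.

\begin{lem}\label{small}
Let $L_n\le M_n$ be open normal subgroups of $G$ with $L_n\to1$.
\begin{enumerate}[(i)]\itemsep0pt
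\item If each $M_n/L_n$ is abelian or a chief factor, then $M_n\to1$.
\item If each $M_n/L_n$ is a non-abelian chief factor, then its number of simple factors tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $M_n=M$ for infinitely many $n$. As $[M,M]$ is open, only finitely many of these $M/L_n$ are abelian. The others cannot all be chief factors, since one of the $L_n$ concerned properly contains another.

(ii) The group $C_n=C_G(M_n/L_n)$ does not contain $M_n$, and $M_n\to1$. So $(C_n)$ has no constant subsequence, and $C_n\to1$. By (i), $M_nC_n\to1$. If the number of simple factors is bounded along a subsequence, a single open normal subgroup $U$ normalises all these simple factors. Then $U/(U\cap M_nC_n)$ embeds in a product of outer automorphism groups of simple groups, so it is soluble. Hence $U$ is prosoluble, although it contains $M_n$ for large $n$.
\end{proof}

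\begin{lem}\label{moved}
Let $\Omega_n$ be finite transitive $G$-sets with $|\Omega_n|\to\infty$. Then the number of points of $\Omega_n$ moved by $g_n$ tends to infinity.
\end{lem}

\begin{proof}
If not, we may assume that $g_n$ moves at most $r$ points and $g_n\to g\ne1$. The set of $y\in G$ for which the supports of $g_n$ and $g_n^y$ meet has Haar measure at most $r^2/|\Omega_n|$. Fix $x\in G$ and an open normal subgroup $U$. For large $n$ there is therefore $y\in xU$ such that $[g_n,g_n^y]$ acts trivially on $\Omega_n$. The kernels of the actions tend to $1$, so $[g,g^x]\in U$. Thus $g$ has abelian normal closure, a contradiction.
\end{proof}

We next recall the Clifford theory of primitive linear groups. Let $X\le\mathrm{GL}(W)$ be finite, irreducible and primitive over an algebraically closed field $k$, with $\dim W>1$. Let $Z$ be its subgroup of scalars, and let $P=M/Z$ be a minimal normal subgroup of $X/Z$. Normal subgroups of $X$ act homogeneously. So $Z(M)=Z$, and $M$ spans a full matrix algebra normalised by $X$. We may write $W=W'\otimes W''$, where this algebra is $\End(W')$, and each $g\in X$ then has the form $g'\otimes g''$. There are two cases.

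\emph{Abelian case.} Here $P$ is an elementary abelian $p$-group, on which commutation defines a non-degenerate alternating form. In particular $p$ divides $|Z|$, so $|M|$ is invertible in $k$. Coset representatives for $Z$ in $M$ form a basis of $\End(W')$, since they span it and are eigenvectors for conjugation by $M$ with distinct characters.

\emph{Non-abelian case.} Here $P$ has simple factors $S_1,\dots,S_t$. Their preimages in $M$ commute, because the $S_i$ are perfect. These preimages span semisimple algebras with scalar centre, so $W'=E_1\otimes\cdots\otimes E_t$ with $\dim E_i=d\ge2$. The algebras $\End(E_i)$ are permuted by $X$ in the same way as the $S_i$. Hence $g'$ is a tensor product of linear isomorphisms $E_i\to E_{ig}$.

\begin{lem}\label{cliff}
In this situation, let $g\in X$. In the non-abelian case, let $r$ be the number of simple factors moved by $g$.
\begin{enumerate}[(i)]\itemsep0pt
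\item If $C_P(g)\ne P$ in the abelian case, or $r>0$ in the non-abelian case, then $\rk(g-1)\ge\frac14\dim W$.
\item If $k=\bC$, then $|\tr g|/\dim W$ is at most $|P:C_P(g)|^{-1/2}$ or $2^{-r/2}$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\rk([a,b]-1)\le2\rk(a-1)$, it suffices to find $x,y\in\mathrm{GL}(W)$ such that $[[g,x],y]-1$ is invertible. In the abelian case, take $x\in M$ with $[g,x]\notin Z$, and $y\in M$ not commuting with $[g,x]$. In the non-abelian case, suppose $ig\ne i$. For $x,y\in\mathrm{GL}(E_i)$ we have $[[g,x],y]=[x,y]$. Take $x$ diagonal with distinct entries, and let $y$ permute the basis cyclically.

(ii) After rescaling, $g'$ and $g''$ have finite order. In the abelian case, $|\tr g'|^2$ is the trace of conjugation by $g'$ on $\End(W')$. The basis above shows that this is at most $|C_P(g)|$, while $(\dim W')^2=|P|$. In the non-abelian case, $\tr g'$ is the product of the traces of the maps $E_i\to E_i$ obtained by going once round each cycle of $g$. These maps may also be scaled to have finite order. There are at most $t-r/2$ cycles, so $|\tr g'|\le d^{t-r/2}$.
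\end{proof}

\begin{lem}\label{rank}
Let $V_n$ be irreducible $G$-modules over algebraically closed fields, with kernels tending to $1$.
\begin{enumerate}[(i)]\itemsep0pt
\item If the $V_n$ are primitive, then $\dim V_n\to\infty$. Moreover, let $P_n$ be a chief factor associated to $V_n$ as above. Along the abelian terms $C_G(P_n)\to1$, and along the non-abelian terms the number of simple factors tends to infinity.
\item The rank of $g_n-1$ on $V_n$ tends to infinity. The same holds on any sequence of abelian chief factors whose centralisers tend to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Z_n\le G$ be the group of elements acting as scalars. By Lemma \ref{small}, $Z_n\to1$, so $P_n=M_n/Z_n$ is defined for large $n$. The same lemma gives $M_n\to1$ and deals with the non-abelian terms. Suppose $C_G(P_n)=U$ for infinitely many abelian terms. As $U$ centralises both $P_n$ and the scalars, $[U,U]$ centralises the image of $M_n$ in $\mathrm{GL}(V_n)$. But this image is non-abelian, and $M_n\le[U,U]$ for large $n$. So $C_G(P_n)\to1$, and hence $|P_n|\to\infty$. In both cases it follows that $\dim V_n\to\infty$.

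(ii) The module $V_n$ is induced from a primitive irreducible module $W_n$ of an open subgroup $K_n$. It suffices to consider subsequences on which $|G:K_n|\to\infty$ or $K_n=K$ is constant. In the first case, $\rk(g_n-1)$ is at least half the number of translates of $W_n$ moved by $g_n$, and Lemma \ref{moved} applies. In the second, the kernels of the $W_n$ tend to $1$ in $K$, since their cores in $G$ have no constant subsequence. If $g_n\notin K$, then $g_n-1$ is injective on $W_n$. If $g_n\in K$ and $n$ is large, then $\rk(g_n-1)\ge\frac14\dim W_n$ by (i) and Lemmas \ref{moved} and \ref{cliff}. By (i), $\dim W_n\to\infty$.

Finally, over the algebraic closure an abelian chief factor $P$ becomes a direct sum of Galois conjugate irreducible modules, each with kernel $C_G(P)$.
\end{proof}

Theorem \ref{thmc}(a) will be reduced to two extreme cases: maximal subgroups, and subgroups of infinite index.

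\begin{lem}\label{prim}
Let $H_n$ be maximal open subgroups with $|G:H_n|\to\infty$. Then $\fpr(g_n,G/H_n)\to0$.
\end{lem}

\begin{proof}
Let $P_n$ be a minimal normal subgroup of the primitive group induced on $G/H_n$. The kernels of the actions tend to $1$. If $P_n$ is abelian, it is regular and self-centralising, so $\fpr(g_n,G/H_n)\le|P_n:C_{P_n}(g_n)|^{-1}$. This tends to $0$ by Lemmas \ref{small}(i) and \ref{rank}(ii). If $P_n$ is non-abelian, the number $r$ of its simple factors moved by $g_n$ tends to infinity, by Lemmas \ref{small}(ii) and \ref{moved}. We show that the fixed point ratio is then at most $(3/4)^{r/16}$.

Work in the finite primitive group and drop the index $n$. We may assume $g\in H$. Write $P=S_1\times\dots\times S_t$ and $Q=H\cap P$. As $P$ is transitive, the fixed point ratio is the probability that $y=x^gx^{-1}$ lies in $Q$, for $x$ uniform in $P$. Writing $i^-=ig^{-1}$, we have $y_i=\beta_i(x_{i^-})x_i^{-1}$ for certain isomorphisms $\beta_i$. For each $i$ moved by $g$, we give a necessary condition for $y\in Q$ that has probability at most $3/4$.

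The group $H$ normalises $Q$ and permutes the $S_i$ transitively. If $Q$ projects to a proper subgroup of every $S_i$, the condition is that $y_i$ lies in this subgroup; note that $y_i$ is uniform. Otherwise $Q$ is a proper subdirect product, hence a product of full diagonal subgroups over a partition of the indices into parts of equal size at least $2$. Choose a permutation $i\mapsto i^*$ without fixed points that preserves each part. The condition is then an equation $y_i=\alpha_i(y_{i^*})$, with $\alpha_i$ an isomorphism. If $x_i$ or $x_{i^-}$ is absent from the right-hand side, this has probability $1/|S_i|$. If not, $g$ interchanges $i$ and $i^*$. For fixed $x_{i^*}$ the equation then reads $\phi(x_i)cx_i=c'$, with $\phi\in\mathrm{Aut}(S_i)$. If $u$ and $uz$ are solutions, then $\phi(z)^{cu}=z^{-1}$. It is well known that an automorphism of a non-abelian finite group inverts at most $3/4$ of the elements, so the bound holds here too.

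Each of the $r$ conditions involves at most four coordinates of $x$, and each coordinate occurs in at most four conditions. So at least $r/16$ of the conditions involve pairwise disjoint sets of coordinates, and these are independent.
\end{proof}

The next proof uses the contraction of supports under commutation. The idea goes back to Bochert and Zassenhaus; compare the commutator-contractive length functions of \cite{Tho}. Commutators are also used to study fixed sets of positive measure in \cite{HL}.

\begin{lem}\label{free}
Let $H\le G$ have infinite index, and let $\mu$ be the invariant probability measure on $G/H$. Then the fixed set of every $g\ne1$ has measure zero.
\end{lem}

\begin{proof}
Let $U$ be an open normal subgroup, $Y$ a $U$-orbit on $G/H$, and $\mu_Y$ the normalised restriction of $\mu$. The setwise stabiliser $K$ of $Y$ is just infinite and $Y$ is infinite, so $K$ acts faithfully on $Y$. If $E$ is a closed set of positive measure, then $\mu(EU)\to\mu(E)$ as $U$ shrinks. So for all sufficiently small $U$ there is an orbit $Y$ with $\mu_Y(E)>2/3$.

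We claim that if the common fixed set $E$ of $a,b\in G$ has positive measure, then $\langle a,b\rangle$ is pronilpotent. Choose $U$, $Y$ and $K$ as above; then $a,b\in K$. For $q\in K/U$ put
\[ \|q\|=\min_{h\in q}\mu_Y(\supp h), \]
where $\supp h$ is the set of points of $Y$ moved by $h$. The function $h\mapsto\mu_Y(\supp h)$ is the supremum of the corresponding locally constant functions for the finite quotients of $Y$. It is thus lower semicontinuous, and the minimum exists. By faithfulness, $\|q\|>0$ for $q\ne1$.

If $I=\supp h\cap\supp h'$, then $\supp[h,h']\subseteq I\cup Ih\cup Ih'$. Since $U$ is transitive on $Y$, the mean over $u\in U$ of $\mu_Y(\supp h\cap\supp (h')^u)$ is $\mu_Y(\supp h)\mu_Y(\supp h')$. Conjugation by $u$ preserves the coset of $h'$, so
\[ \|[q,q']\|\le3\|q\|\|q'\|. \]
Both $\|aU\|$ and $\|bU\|$ are less than $1/3$. Hence the norms of the left-normed commutators of length $c$ in $aU$ and $bU$ tend to $0$ uniformly as $c\to\infty$. As $K/U$ is finite, these commutators are trivial for large $c$. So $\langle a,b\rangle U/U$ is nilpotent for all small $U$, proving the claim.

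Now suppose the fixed set $E$ of $g$ has positive measure, and choose $Y$ and $K$ for this set. For every $x\in K$ we have $\mu_Y(E\cap Ex)>0$, so $\langle g,g^x\rangle$ is pronilpotent. By Baer's theorem (\cite{Isa} Theorem 2.12), an element of a finite group that generates a nilpotent group with each of its conjugates lies in the Fitting subgroup. Thus the normal closure of $g$ in $K$ is pronilpotent, and $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
If a part fails, then letting $N^*$ run through a descending base of open normal subgroups gives a sequence of counterexamples whose kernels tend to $1$. So it suffices to prove the estimates for large $n$ in such a sequence, and we may pass to subsequences.

(a) Let $|G:H_n|\to\infty$ and $g_n\notin N$. We may assume that $g_n\to g\ne1$, and that $H_nU$ is eventually constant for each open normal subgroup $U$. By compactness its eventual value is $HU$, for a single subgroup $H$. If $H$ has infinite index, then
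\[ \limsup_n\fpr(g_n,G/H_n)\le\inf_U\fpr(g,G/HU)=0 \]
by Lemma \ref{free}. If $H$ is open, then $H_n<H$ for large $n$; choose a maximal subgroup $K_n$ of $H$ containing $H_n$. For each $U\le H$ we eventually have $K_nU=H$. So $(K_n)$ has no constant subsequence, and $|H:K_n|\to\infty$. If $g_n$ has a fixed point on $G/H_n$, then $\fpr(g_n,G/H_n)\le\fpr(h_n,H/K_n)$ for some conjugate $h_n\in H\setminus N$ of $g_n$. Now apply Lemma \ref{prim} to $H$.

We record a consequence. Let $F\le G$, put $m=|FN:N|\le|G:N|$, and let $f_1=1,f_2,\dots,f_m$ be a transversal for $F\cap N$ in $F$. If $\Omega$ is a transitive $G$-set, then by (a) all but $o(|\Omega|)$ points have $m$ distinct images under the $f_j$, and likewise under the $f_j^{-1}$. So as $|\Omega|\to\infty$, uniformly in $F$:
\begin{equation}\label{orbits}
\text{all but $o(|\Omega|)$ points of $\Omega$ lie in $F$-orbits of length at least $m$.}
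\end{equation}

(b) and (c). Let $V_n$ be induced from a primitive irreducible $K_n$-module $W_n$. An $F$-orbit on the translates of $W_n$ spans an $F$-module induced from the stabiliser $F_0$ of one translate. Its space of $F$-fixed vectors is isomorphic to the space of $F_0$-fixed vectors in that translate. Also, only the translates fixed by $g$ contribute to $\chi(g)$. If $|G:K_n|\to\infty$, all the assertions therefore follow from (a) and (\ref{orbits}). If $K_n=K$ is constant, they follow from the same assertions for $K$, $N\cap K$ and $W_n$: an orbit of length $\ell$ has $|F_0N:N|\ge m/\ell$, and induction preserves freeness.

We may thus assume that $W=V_n$ is primitive. Then (c) follows from Lemmas \ref{moved}, \ref{cliff}(ii) and \ref{rank}. For (b), fix $s$ with $|G:N|^22^{-s}\le\eps$. We claim that for large $n$ there are a basis $\mc B$ of $W$, a finite set $\Lambda$ and maps $\lambda_1,\dots,\lambda_m:\mc B\to\Lambda$ as follows, where $W_\lambda$ is the span of $\lambda_1^{-1}(\lambda)$:
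\begin{enumerate}[(I)]\itemsep0pt
\item $vf_j\in W_{\lambda_j(v)}$ for all $v\in\mc B$ and all $j$;
\item for $j\ne l$, the proportion of $v\in\mc B$ with $\lambda_j(v)=\lambda_l(v)$ is at most $2^{-s}$.
\end{enumerate}
We use the notation introduced before Lemma \ref{cliff}.

In the non-abelian case $t\to\infty$, so by (a) we can choose greedily a set $I$ of $s$ indices such that the sets $If_j^{-1}$ are pairwise disjoint. Choose a numbered basis of $E_i$ for each $i\in I$, and pull it back to $E_{if_j^{-1}}$ along the isomorphism given by $f_j$. Choose any bases of $W''$ and of the other $E_i$. Let $\mc B$ be the tensor basis, and let $\lambda_j(v)\in\{1,\dots,d\}^I$ list the entries of $v$ in the positions $If_j^{-1}$. Then (I) and (II) hold.

In the abelian case we seek $x_1,\dots,x_s\in M$ with two properties. The elements $x_{ij}=f_jx_if_j^{-1}$ should all commute, and for $j\ne l$ the $s$ elements $x_{ij}x_{il}^{-1}$ should be linearly independent in $P$. The first property is a system of at most $m^2s^2$ homogeneous quadratic equations on $P^s$. By Warning's theorem (\cite{LN} Theorem 6.11), a soluble system over $\bF_p$ whose degrees sum to $e$ is satisfied by a proportion at least $p^{-e}$ of all points; here this is at least $p^{-2m^2s^2}$. The second property fails on a proportion at most $m^2p^{s-r}$, where $r$ is the least rank on $P$ of $h-1$ for $h\in G\setminus N$. By Lemma \ref{rank}, $r\to\infty$. So the $x_i$ exist for large $n$, even if $p$ varies with $n$.

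Let $D$ be the abelian group generated by $Z$ and the $x_{ij}$. Let $\mc B$ consist of eigenvectors for $D$, and let $\lambda_j(v)$ list the eigenvalues of $x_{1j},\dots,x_{sj}$ on $v$. Then (I) holds. By non-degeneracy, $M$ permutes transitively the characters of $D$ extending the given character of $Z$, so they occur in $W$ with equal multiplicities. The independence property now gives (II).

By (II), all but $\eps|\mc B|$ basis vectors have $m$ distinct labels. Averaging over the total orders of $\Lambda$, we find one for which
\[ \mc B_0=\{v\in\mc B\mid\lambda_1(v)\le\lambda_j(v)\text{ for all }j\} \]
has at most $(1/m+\eps)|\mc B|$ elements. Let $0\ne w\in C_W(F)$, and let $\Sigma\subseteq\mc B$ be its support. By (I), $\lambda_j(\Sigma)$ is the set of $\lambda$ for which $wf_j=w$ has a non-zero component in $W_\lambda$, so it does not depend on $j$. Hence an element of $\Sigma$ minimising $\lambda_1$ lies in $\mc B_0$. Projection to the span of $\mc B_0$ is therefore injective on $C_W(F)$, which gives the bound in (b).

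Finally, suppose $F\cap N=1$, so that $F=\{f_1,\dots,f_m\}$. By (I), $W$ is the direct sum of the spaces $\bigcap_{f\in F}W_{\kappa(f)}f^{-1}$, over all maps $\kappa:F\to\Lambda$. The summands with $\kappa$ injective are permuted freely by $F$, and their total dimension is at least $(1-\eps)\dim W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Let $(P_n)$ have distinct centralisers, so that $C_G(P_n)\to1$. Fix an open normal subgroup $N$ and $\eps>0$. We show that for large $n$ and all $F\le G$,
\begin{equation}\label{bound}
|C_{P_n}(F)|\le|P_n|^{1/|FN:N|+\eps},\qquad\text{and}\qquad|C_{P_n}(F)|\ge|P_n|^{(1-\eps)/|F|}\ \text{ if }F\cap N=1.
\end{equation}
For abelian $P_n$, extend scalars as in Lemma \ref{rank} and apply Theorem \ref{thmc}(b). For non-abelian $P_n\cong S^t$, we have $t\to\infty$ by Lemma \ref{small}(ii). Each $F$-orbit on the simple factors contributes a factor at most $|S|$ to $|C_{P_n}(F)|$, with equality for a regular orbit, so (\ref{orbits}) applies. This proves (\ref{bound}), and (i) follows on letting $N$ and $\eps$ shrink.

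For (ii) we construct critical pairs $(R_n,S_n)$ of $G$, following \cite{ReiA}. Given a chief factor $M/L$, Theorem \ref{genob} provides a normal subgroup $R$ minimal subject to $R\le M$ and $R\not\le L$. Then $(R,R\cap L)$ is critical, and $R/(R\cap L)$ is $G$-isomorphic to $M/L$. Start with any such pair $(R_0,S_0)$. Given $(R_n,S_n)$, take a sequence of factors $M/L$ in $\mc P_n$ with distinct centralisers. Along it $MC_G(M/L)\to1$, by Lemma \ref{small}(i). Choose a term such that $MC_G(M/L)\le S_n$ and such that (\ref{bound}) holds with $N=S_n$ and $\eps=\eps_n$. Let $(R_{n+1},S_{n+1})$ be a corresponding critical pair.

The $S_n$ decrease strictly, so $S_n\to1$. Put $G_n=G/S_{n+1}$ and $A_n=R_n/S_{n+1}$. Then $B_n=S_n/S_{n+1}$ and $P_n=R_{n+1}/S_{n+1}$, and this system is as required. If all $\eps_n<1/6$ it satisfies $(\dagger)$, so the last assertion follows from Theorem \ref{thma}.
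\end{proof}

We turn to the pro-$p$ examples. Fix a pro-$p$ group $X$ that is generated by finitely many elements of order $p$ and contains every finite $p$-group. One can take the pro-$p$ completion of the first Grigorchuk group for $p=2$ (see \cite{Har} Chapter VIII), and of the group of Gupta and Sidki (\cite{GS}) for odd $p$. Every open normal subgroup $K$ of $X$ also contains every finite $p$-group $F$. Indeed, $F$ embeds in $[F_1,F_1]$ for some unitriangular group $F_1$ over $\bF_p$. If $C$ is a cyclic $p$-group with $|C|>|X:K|$ and $F_1\wr C\le X$, then $K$ meets $C$ non-trivially, and hence contains $[F_1,F_1]$.

\begin{defn}
Let $Q$ be the group of upper unitriangular $d\times d$ matrices over $\bF_p$, with $d\ge2$. Let $E\ne0$ be a finite elementary abelian $p$-group, put $Z=E^{d-1}$, and let $b$ have order $p$. Write $T(Q,E)$ for the free pro-$p$ product of $Q$, $Z$, $X$ and $\langle b\rangle$. Thus $T(Q,E)=J\rtimes Q$, where $J$ is the normal closure of the last three factors.
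\end{defn}

The group $J$ is generated by the $Q$-conjugates of finitely many elements of order $p$. So each term $\gamma_c(J)$ of its lower central series is open.

\begin{lem}\label{step}
Let $T=T(Q,E)=J\rtimes Q$, let $\tilde T=\tilde J\rtimes\tilde Q$ be another group of this form, and let $K$ be an open normal subgroup of $T$. There are a finite set $\Delta$ and a homomorphism $\theta:T\to\tilde J^\Delta\rtimes\Sym(\Delta)$ such that:
\begin{enumerate}[(i)]\itemsep0pt
\item $J$ is transitive on $\Delta$, and no element of $T\setminus J$ acts trivially on $\Delta$;
\item $\theta(Q)\le\Sym(\Delta)$, and $\fpr(q,\Delta)\ge1-(d-1)/|E|$ for all $q\in Q$;
\item $[\theta(T),\tilde Q]\le\theta(K)$, where $\tilde Q$ acts diagonally on $\tilde J^\Delta$ and trivially on $\Sym(\Delta)$;
\item $\theta(K)\cap\tilde J^\Delta$ projects onto $\tilde J\times\tilde J$ in any two distinct coordinates.
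\end{enumerate}
\end{lem}

\begin{proof}
Let $\mc U$ be the set of functions $Z\to Q$ whose $(i,j)$ entry depends only on the coordinates $z_i,\dots,z_{j-1}$. This is a group under pointwise multiplication. Summing each entry over those coordinates defines a homomorphism $\sigma:\mc U\to Q$, invariant under translation by $Z$. It has a section $\iota:Q\to\mc U$: the $(i,j)$ entry of $\iota(q)(z)$ is $q_{ij}$ if $z_i=\dots=z_{j-1}=0$, and $0$ otherwise. Note that $\iota(q)(0)=q$, while $\iota(q)(z)=1$ if all coordinates of $z$ are non-zero.

The $p$-group $\mc U\rtimes Z\le Q\wr Z$ acts faithfully on $\Delta_1=Z\times Q$. Let $T$ act on $\Delta_1$ through $\iota$ and $Z$, with $X$ and $b$ acting trivially. By means of $\sigma$, the retraction $T\to Q$ factors through this action. The $Q$-conjugates of $Z$ generate a transitive group, since $\iota(q)\iota(q^{-1})^z$ has value $q$ at $0$ for suitable $z$.

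Let $\tilde J$ be generated by the $\tilde Q$-conjugates of elements $x_1,\dots,x_s$ of order $p$, and put $x_{s+i}=x_i$. The abstract free product of $\tilde Q$ with a free group on $y_1,\dots,y_{2s}$ is residually a finite $p$-group (\cite{Gru}). So it has a finite $p$-quotient of order greater than $4s|\tilde Q|$ in which $\tilde Q$ embeds, the cosets $y_j\tilde Q$ are distinct, and
\begin{equation}\label{sidon}
\text{each non-trivial element lies in $\textstyle\bigcup_l y_l\tilde Qy_j^{-1}$ for at most one $j$.}
\end{equation}
(Such spacing conditions are familiar from \cite{NN}.) Choose a finite quotient $Y$ of $X$ in which the image $Y_0$ of $K\cap X$ contains this $p$-group. Put $\Delta=\Delta_1\times Y$. Map $Q$, $Z$ and $X$ to $\Sym(\Delta)$, letting the first two act on $\Delta_1$ and the third on $Y$ by right multiplication. They generate a transitive $p$-group $\Pi$. Fix $\delta_0\in\Delta_1$, and define $f\in\tilde J^\Delta$ by
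\[ f(\delta_0,y_jq)=x_j^q\qquad(1\le j\le2s,\ q\in\tilde Q), \]
with all other values trivial. Setting $\theta(b)=f$ defines $\theta$, and (i) and (ii) hold.

The diagonal action of $q\in\tilde Q$ centralises $\Pi$. It sends $f$ to $\theta(b^k)$, where $k\in K\cap X$ has image $q^{-1}$ in $Y_0$. So it preserves $\theta(T)$ and fixes each generator modulo $\theta(K)$. This proves (iii).

For (iv), take distinct points $(\delta,y)$ and $(\delta',y')$ and a generator $x_i^q$, with $i\le s$. We first find $h\in\Pi$ such that $f^h$ takes the values $(x_i^q,1)$ at these points. If $\delta\ne\delta'$, transitivity suffices. If $\delta=\delta'$, put $c=y'y^{-1}$. By (\ref{sidon}) there is $j\in\{i,s+i\}$ with $f(\delta_0,cy_jq)=1$, and we take $h$ to send $(\delta_0,y_jq)$ to $(\delta,y)$. Now $f$ has $2s|\tilde Q|$ non-trivial values and $|Y_0|>4s|\tilde Q|$. So there is $k\in K\cap X$ such that $f^{\theta(k)h}$ is trivial at both points. Then $\theta([k,b])^h\in\theta(K)\cap\tilde J^\Delta$ also takes the values $(x_i^q,1)$. By symmetry, (iv) follows.
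\end{proof}

\begin{proof}[Proof of Theorem \ref{thmd}]
Choose $\eps_n>0$ with $\sum_n\eps_n\le\eps$. We construct groups $T_n=T(Q_n,E_n)=J_n\rtimes Q_n$, where $Q_n$ has degree $d_n$ and $(d_n-1)/|E_n|\le\eps_n$. With them we construct finite sets $\Omega_n$, pro-$p$ groups $\Gamma_n\le T_n^{\Omega_n}\rtimes\Sym(\Omega_n)$ transitive on $\Omega_n$, and open normal subgroups $D_n$ of $\Gamma_n$. We require that the projection of $D_n\cap J_n^{\Omega_n}$ to any one or two coordinates of $J_n^{\Omega_n}$ is surjective. To start, let $\Omega_0$ be a point, $d_0=2$ and $D_0=\Gamma_0=T_0$.

Suppose stage $n$ is complete, and put $c=|\Omega_n|$. Then $D_n\ge\gamma_c(J_n)^{\Omega_n}$. To see this, form commutators of $c$ elements with prescribed values at one point, such that at each other point one of the elements is trivial. Put $O_n=\gamma_{c+1}(J_n)^{\Omega_n}$, an open subgroup of $D_n$. Let $G_n$ be the permutation group induced by $\Gamma_n$ on $\Omega_n$. Embed $G_n$ in a unitriangular group $Q_{n+1}$, and choose $E_{n+1}$ large enough. Apply Lemma \ref{step} to $T_n$, $T_{n+1}$ and the Frattini subgroup $K=\Phi(\gamma_{c+1}(J_n))$, and put $\Omega_{n+1}=\Omega_n\times\Delta$. Applying $\theta$ in each coordinate gives a homomorphism
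\[ \Theta_n:\Gamma_n\to J_{n+1}^{\Omega_{n+1}}\rtimes\Sym(\Omega_{n+1}). \]
Let $\psi_n$ be the composite $\Gamma_n\to G_n\to Q_{n+1}$, with values regarded as constant functions on $\Omega_{n+1}$. Put
\[ D_{n+1}=\theta(K)^{\Omega_n}=\Phi(\Theta_n(O_n)),\qquad\Gamma_{n+1}=\bigcup_{x\in\Gamma_n}\Theta_n(x)\psi_n(x)D_{n+1}. \]
By (iii), the images of $\Theta_n$ and $\psi_n$ normalise $D_{n+1}$ and commute modulo it. So $\Gamma_{n+1}$ is a pro-$p$ group, and $x\mapsto\Theta_n(x)\psi_n(x)D_{n+1}$ is a surjective homomorphism $\tau_n:\Gamma_n\to\Gamma_{n+1}/D_{n+1}$ with open kernel. It respects the actions on $\Omega_n$, and it maps $O_n$ onto $\Theta_n(O_n)/D_{n+1}$. Transitivity and the requirement on $D_{n+1}$ follow from (i) and (iv).

The projections $\Omega_{n+1}\to\Omega_n$ induce surjections $G_{n+1}\to G_n$. Let $G$ be the limit, an infinite pro-$p$ group. An element of $\Gamma_{n+1}$ acting non-trivially on $\Omega_n$ has all its coordinates outside $J_{n+1}$. By (i), an element of $G$ acting non-trivially on $\Omega_n$ therefore moves a point in every fibre of $\Omega_{n+2}\to\Omega_{n+1}$.

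We show that $G$ is hereditarily just infinite. Let $U_k$ be its kernel on $\Omega_k$. A non-trivial normal subgroup of an open subgroup of $G$ is, for some $k$, normalised by $U_k$ and not contained in $U_k$. Fix $k$. For $n\ge k$, let $\mc L_n$ be the set of subgroups of $\Gamma_n$ that act non-trivially on $\Omega_k$ and are normalised by the kernel of $\Gamma_n$ on $\Omega_k$. As $G_n$ is a quotient of $\Gamma_n$, it suffices to bound the indices of the members of $\mc L_n$, uniformly for large $n$.

The number of $U_k$-orbits on $\Omega_n$ is non-decreasing and at most $|G:U_k|$. So we can choose $n\ge k+2$ such that these orbits are unions of fibres over $\Omega_{n-1}$. Let $L\in\mc L_n$. The set of points moved by $L$ is $U_k$-invariant and meets every fibre, so it is all of $\Omega_n$. Given $\omega\in\Omega_n$, take $h\in L$ moving $\omega$, and place an element $x\in\gamma_c(J_n)$ in coordinate $\omega$, where $c=|\Omega_n|$. Then $[x,h]\in L$ is supported on $\{\omega,\omega h\}$ and has value $x^{-1}$ at $\omega$. Taking commutators with the elements of $D_n\cap J_n^{\Omega_n}$ that are trivial at $\omega h$, we obtain all of $\gamma_{c+1}(J_n)$ in coordinate $\omega$. Hence $L\ge O_n$. Put $e=|\Gamma_n:O_n|$.

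Suppose, for some $m\ge n$, that every member of $\mc L_m$ contains $O_m$ and has index at most $e$. Let $L\in\mc L_{m+1}$. The preimage of $LD_{m+1}/D_{m+1}$ under $\tau_m$ lies in $\mc L_m$. So $LD_{m+1}$ contains $\Theta_m(O_m)$ and has index at most $e$. Since $D_{m+1}$ is the Frattini subgroup of $\Theta_m(O_m)$, it follows that $L\ge D_{m+1}\ge O_{m+1}$, and $L$ has index at most $e$. By induction the bound $e$ holds for all $m\geq n$, as required.

Finally, let $a_0$ generate $Q_0$, and put $a_{n+1}=\Theta_n(a_n)\psi_n(a_n)$. The permutations induced by the $a_n$ define an element $g\in G$, which acts non-trivially on $\Omega_1$ by (i). Call $\omega\in\Omega_n$ \emph{good} if $a_n$ fixes $\omega$ and its coordinate $q$ at $\omega$ lies in $Q_n$. In that case $(\omega,\delta)$ is good for every $\delta$ fixed by $q$. By (ii), the proportion of good points in $\Omega_n$ is at least $1-\sum_{i<n}\eps_i\ge1-\eps$. Take the $H_n$ to be the stabilisers of a compatible sequence of points of the sets $\Omega_n$.
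\end{proof}

\end{document}
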